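\documentclass[aip,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}

\title{Existence of Bykov T-points and Collapsed Snaking of Square Waves in the Kerr-Gires-Tournois Interferometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the square waves of the delay algebraic model for a Kerr-Gires-Tournois interferometer with anti-resonant feedback. Numerical continuation has indicated that their collapsed snaking is organized by a Bykov T-point of the alternated profile equation. We prove this scenario in the good cavity limit. We show that the T-point exists, determine the asymptotics of the Maxwell point, and obtain branches of connecting orbits that cross the Maxwell line any prescribed number of times. As many mixed-type periodic solutions coexist for every sufficiently large delay. Finally, for arbitrary reflectivity, we unfold the degenerate flip bifurcation at which T-points are born. There the leading eigenvalues are real, and the snaking around the Maxwell line is absent.
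\end{abstract}

\maketitle

\begin{quotation}
Two fronts in a bistable medium travel at equal speed only at a special parameter value, the Maxwell point. If their tails oscillate, they can lock at many distances, and a large number of patterns coexist. In optical resonators with a long feedback loop this mechanism produces square waves of complicated shape. The fronts have no closed form, and our knowledge of them has come from computation. Here we derive the fronts, their Maxwell point and the coexisting patterns from the model equations by a mathematical proof. We also show that bistability alone does not produce the snaking, since the oscillating tails are missing close to its onset.
\end{quotation}

\section{Introduction}

Square waves (SWs) are among the basic oscillations of systems with a long time delay. Their existence is well understood for scalar equations with negative feedback \cite{MPN} and near a nondegenerate flip bifurcation of the singular map \cite{CHH,HH}. A richer scenario was found by Koch et al.\ \cite{Koch} for the Kerr-Gires-Tournois interferometer (KGTI). They calculated the plateaus and the flip thresholds analytically, and observed numerically that the branch of SWs undergoes collapsed snaking \cite{KW} around a Maxwell point.

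St\"ohr et al.\ \cite{Stoehr} explained this observation by extending the profile equation of Ref.~\onlinecite{YRSW} to SWs. In their alternated profile equation (APE), the Maxwell point appears as a Bykov T-point \cite{Bykov,GS}, a heteroclinic cycle between the continuous wave (CW) state and a period-two orbit of the singular map. The T-point and the snaking branches were obtained by path-continuation, and the codimension-three point $P_0$ at which the curve of T-points starts was left open. Recent work on collapsed snaking in this model and in other Kerr resonators also relies on continuation \cite{Hunk,Murdoch}, and we know of no existence proof for these T-points. The classical proof for the Michelson system uses an explicitly known connection between saddles of different index \cite{IR,BIR}. Here the saddles have equal index, and in the snaking regime neither front is known explicitly.

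In this paper we prove the existence of the T-point and of the snaking for the full delay algebraic equation (DAE). In the good cavity limit we reduce the APE to a scalar equation of third order, construct its heteroclinic cycle by explicit estimates, and transfer the cycle and the nearby orbits back to the DAE. We then analyze $P_0$ for all reflectivities. No numerical solution is used. The decimals in the proofs are chosen constants or outward rounded bounds for elementary expressions.

\section{Model Equations}

In the Gires-Tournois regime with anti-resonant feedback ($h=2$ and $\varphi=\pi$ in Ref.~\onlinecite{Stoehr}), the fields in the micro-cavity and the external cavity obey
\begin{equation}
\dot E=[i(|E|^2-\delta)-1]E+2Y,\qquad
Y(t)=-\eta\,(E-Y)(t-\tau)+\sqrt{1-\eta^2}\,Y_0 ,
\label{dae}
\end{equation}
with detuning $\delta$, injection $Y_0$, delay $\tau$ and reflectivity $0<\eta<1$. The APE consists of two copies $(E,Y)$ and $(F,Z)$ of this system. The delayed term is replaced by $(F-Z)(t+\rho)$ in the first copy and by $(E-Y)(t+\rho)$ in the second, where $\rho$ is the response time.

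We put $\kappa=(1-\eta)/(1+\eta)$, $u=(E+F)/2$ and $v=(E-F)/2$. For bounded solutions, $Y$ and $Z$ can be eliminated by a geometric series. This gives
\begin{equation}
\begin{aligned}
L_+u&=i[(|u|^2+2|v|^2-\delta)u+v^2\bar u]+2Y_0/\sqrt\kappa,\\
L_-v&=i[(|v|^2+2|u|^2-\delta)v+u^2\bar v],
\end{aligned}
\qquad
L_\pm=\partial_t+\frac{1\pm\eta e^{\rho\partial_t}}{1\mp\eta e^{\rho\partial_t}} .
\label{ape}
\end{equation}
With $T=\tan(\rho\omega/2)$, the symbols of these real operators are
\begin{equation}
L_+(i\omega)=i\omega+\frac{\kappa(1+T^2)+i(1-\kappa^2)T}{\kappa^2+T^2},\quad
L_-(i\omega)=\kappa+i\omega+(1-\kappa^2)\frac{\kappa T^2-iT}{1+\kappa^2T^2}.
\label{sym}
\end{equation}
The CW state has $v=0$, and its intensity $I=|u|^2$ satisfies
\begin{equation}
4Y_0^2=\kappa I\,[\kappa^{-2}+(I-\delta)^2].
\label{cw}
\end{equation}
Pairs of equilibria $(u,\pm v)$ with $v\neq0$ are the period-two orbits. At infinite delay, an SW is a relative homoclinic orbit from $(u,v)$ to $(u,-v)$, and an alternating pulse is a homoclinic orbit to the CW state. A T-point is a parameter value at which connections from the CW state to $(u,v)$ and back exist simultaneously. A solution of Eq.~\eqref{ape} with
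\begin{equation}
(u,v)(t+\tau+\rho)=(u,-v)(t)
\label{anti}
\end{equation}
gives a solution $E=u+v$ of the DAE \eqref{dae} with period $2(\tau+\rho)$.

We shall prove the following two statements.

\begin{result}
There are constants $m_*\in[0.221,0.266]$ and $C_*>0$ with the following property. Let $N\in\mathbb N$ and $\delta=\kappa(2+\varepsilon)$, and let $\varepsilon>0$ and $\kappa/\varepsilon$ be sufficiently small, depending on $N$.

(i) The APE has a T-point at
\begin{equation}
Y_0^\star=\tfrac12+\tfrac18(m_*+o(1))\,\varepsilon^2,\qquad
\rho^\star=2-(C_*+o(1))(\kappa\varepsilon^2)^{2/3},
\label{maxwell}
\end{equation}
where $o(1)\to0$ as $\varepsilon\to0$ and $\kappa/\varepsilon\to0$.

(ii) Near this point, the $(Y_0,\rho)$-plane contains a connected set of parameters with SWs that have an additional plateau at the CW state. It also contains a connected set with alternating pulses that have a plateau at the period-two orbit. Each set crosses the line $Y_0=Y_0^\star$ at least $N$ times.

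(iii) For $Y_0=Y_0^\star$ and every sufficiently large $\tau$, the DAE has at least $N$ distinct periodic solutions of each of these two mixed types.
\end{result}

\begin{result}
Let $0<\eta<1$, and let $q_0$ be the larger root of
\begin{equation}
9\kappa^4q^2+(1-6\kappa^2-\kappa^4)q-(1-2\kappa^2)=0 .
\label{q0}
\end{equation}
The flip bifurcation changes its criticality at the point $P_0$ given by Eq.~\eqref{cw} and
\[
\delta_0=\frac{\kappa(3q_0+1)}{2\sqrt{q_0}},\qquad I=\frac{\kappa(q_0+1)}{2\sqrt{q_0}} .
\]
For small $\delta-\delta_0>0$, a curve of T-points emanates from $P_0$. If $Y_H$ denotes the flip and $Y_F$ the fold of the period-two orbits, then along this curve
\[
\frac{Y_H-Y_0^\star}{Y_H-Y_F}\to\frac34,\qquad \rho^\star\to\frac{2}{1-\kappa^2}\qquad(\delta\to\delta_0).
\]
Both equilibria have real leading eigenvalues. For $Y_0=Y_0^\star$ and $\rho$ near $\rho^\star$, no SW and no alternating pulse follows the cycle once.
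\end{result}

\section{Reducing the profile equation in the good cavity limit}
\label{sec:red}

Good cavity expansions of the KGTI model have been carried out formally for resonant feedback \cite{SJG}. Since we need control of the error, we use the convergence of Fourier multipliers, in the spirit of Ref.~\onlinecite{FP}. We replace $(Y_0,\rho)$ by two parameters
\begin{equation}
\alpha=a^2\in[0.32,0.36],\qquad c\in[0.22,1/3].
\label{box}
\end{equation}
To this end we use Eq.~\eqref{cw} and set
\begin{equation}
\begin{gathered}
\sigma^2=\frac2{1+\alpha},\qquad m=\Big(\frac{1-\alpha}{1+\alpha}\Big)^2,\qquad \chi^3=\tfrac32\sigma^4\kappa\varepsilon^2,\\
\frac I\kappa=\iota:=1+\frac{m\varepsilon^2}2,\qquad \rho=\frac{2(1-c\chi^2/3)}{1-\kappa^2}.
\end{gathered}
\label{scal}
\end{equation}
Then $Y_0$ is a strictly monotone function of $\alpha$ alone. Limits in this section refer to $\varepsilon,\kappa/\varepsilon\to0$. Note that $\kappa/\chi\to0$ and $\chi/\varepsilon\to0$.

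We rotate all fields by a common phase so that the CW state is $u_0=\sqrt Ie^{-i\pi/4}$, and write
\[
u=u_0(1+\varepsilon U),\qquad v=\sigma\sqrt{\kappa\varepsilon}\,(A+i\varepsilon B),\qquad s=-\chi t,
\]
with real $A,B$. With $d=\sigma^2(A^2+\varepsilon^2B^2)-1+\varepsilon m$, system \eqref{ape} is equivalent to
\begin{align}
U&=\mathcal N[\,i\bar U+(2i-1)\sigma^2A^2+\varepsilon\Pi_1], & \mathcal N&=\kappa L_+^{-1},\label{U}\\
2B&=\mathcal M[\,dA+\operatorname{Im}\Pi], & \mathcal M&=2(\kappa^{-1}L_-+\iota)^{-1},\label{B}\\
\mathcal DA&=\sigma^{-4}[\,2dB-mA-2\varepsilon^{-1}\operatorname{Re}\Pi], & \mathcal D&=-3\chi^{-3}(L_--\kappa).\label{A}
\end{align}
Here $\Pi$ and $\Pi_1$ are polynomials in $U,\bar U,A,B$ with bounded coefficients, and $\Pi$ vanishes for $U=0$. We show that the limit of this system is
\begin{equation}
A'''+cA'=g(A):=A(A^2-\alpha)(A^2-1).
\label{ode}
\end{equation}

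Fix a smooth odd step function $H$ from $-1$ to $1$ whose derivative is a Schwartz function with Fourier support in $[-1,1]$. Let $X^0=\operatorname{span}\{1,H\}\oplus L^2$ and $X^1=\operatorname{span}\{1,H\}\oplus H^1$, with the sum norms. Then $X^1$ is an algebra that acts boundedly on $X^0$. A multiplier $\mathcal M(k)$ maps $H$ to $\mathcal M(0)H$ plus a function whose $H^1$ norm is at most $C\max_{|k|\le1}|\mathcal M'(k)|$.

We estimate the symbols, with $\omega=-\chi k$. If $|T|\le0.9$, then $\operatorname{Re}L_+\ge2\kappa$. If $|T|>0.9$, then $|\omega|>0.7$ and the second term of $\operatorname{Im}L_+$ has modulus below $1.12$. This term has the sign of $\omega$ unless $|\omega|>1.5$, so that $|L_+|\ge0.3$. Moreover, $|L_+|\ge1/2$ for $|\omega|\le1$. Hence $|\mathcal N|\le\min\{1/2,\,C(\kappa+\chi|k|)\}$, and
\[
\|\mathcal N\|_{X^1\to X^1}\le\tfrac12+o(1),\qquad \|\mathcal N\|_{X^1\to X^0}\le C\chi .
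\]
Since $\operatorname{Re}L_-\ge\kappa$, we have $|\mathcal M|\le1$ and $\operatorname{Re}\mathcal D\le0$. Expanding Eq.~\eqref{sym} for $|\omega|\le\omega_0$, with $\omega_0$ small and fixed, gives
\[
\mathcal D(k)=(ik)^3+ick+O\big(\kappa\chi^{-1}k^2+\chi^2|k|^3+\chi^2|k|^5\big).
\]
For $|\omega|\ge\omega_0$, either $|T|\le\omega_0/2$ and $|\operatorname{Im}L_-|\ge\omega_0/2$, or $\operatorname{Re}L_--\kappa\ge\kappa/C$. The symbol of $\mathcal R=(\mathcal D-1)^{-1}$ is therefore bounded by $C/(1+|k|^3)$ for $|\omega|\le\omega_0$ and by $C\varepsilon^2$ otherwise. On bounded sets of $k$ the symbols converge together with their derivatives. With $\mathcal R_0=(\partial_s^3+c\partial_s-1)^{-1}$, we obtain
\begin{equation}
\begin{gathered}
\|\mathcal M-1\|_{X^1\to X^0}\to0,\qquad\|\mathcal R-\mathcal R_0\|_{X^1\to X^1}\to0,\\
\|\mathcal R\phi\|_{X^1}\le C\big(\|\phi\|_{X^0}+\varepsilon^2\|\phi\|_{X^1}\big).
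\end{gathered}
\label{R}
\end{equation}

For $A$ in a fixed ball of $X^1$, we solve Eqs.~\eqref{U}, \eqref{B} by contraction. The solutions $U$ and $B$ are bounded in $X^1$, and $U$ and $\Pi$ are $O(\chi)$ in $X^0$. The same holds for their derivatives with respect to $A$. The right-hand side of Eq.~\eqref{A} thus equals $g(A)$ up to a remainder that is $o(1)$ in $X^0$ and $O(1/\varepsilon)$ in $X^1$. By Eq.~\eqref{R}, the APE becomes
\begin{equation}
A=\mathcal R_0[g(A)-A]+\mathcal E(A),
\label{fix}
\end{equation}
where $\mathcal E$ is odd, commutes with translations, and tends to zero in $C^1$ on the ball.

To transfer solutions we allow a jump, as in Lin's method \cite{Lin}. The equilibria $0,\pm1$ of Eq.~\eqref{ode} have $g'>0$ and are saddle-foci with a one-dimensional unstable manifold. A \emph{broken orbit} is a $C^1$ function that lies on such an unstable manifold for $s<0$ and on the stable manifold of some $A_\infty\in\{0,\pm1\}$ for $s>0$, with $A(0)=A_\infty$ and $A'(0)\ne0$. We also require that the variational equation on $s>0$ has no nontrivial decaying solution with $z(0)=z'(0)=0$. Let $\zeta$ be the jump of $A''$ at $s=0$.

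We add the term $\zeta\mathcal R_0\delta_{s=0}$ to Eq.~\eqref{fix}, impose $A(0)=A_\infty$, and regard $(A,\zeta)$ as the unknown. A broken orbit solves this problem for $\mathcal E=0$. The linearization has Fredholm index zero, because $(ik)^3+ick-q\neq0$ for all $q>0$ and real $k$. An element $z$ of its kernel decays at both ends and is a multiple of $A'$ for $s<0$. Since $z(0)=0$, it vanishes there, and hence also for $s>0$. So the linearization is invertible, and the contraction principle gives the following.

\emph{Persistence property. For a compact continuous family of broken orbits there is a continuous function $\tilde\zeta$, converging uniformly to $\zeta$, whose zeros give nearby connecting orbits of the APE.}

The limits of these orbits are the unique equilibria near $A=0,\pm1$, that is, the CW state and one period-two orbit.

For broken orbits from $1$ to $-1$ or from $0$ to $0$, the same property holds for solutions with $A(s+P)=-A(s)$, with $1/P$ as a further small parameter. Indeed, on the circle of length $2P$ we replace $H'$ and $\delta_{s=0}$ by their antiperiodizations and use the quotient norms of $X^j$. All estimates above are then uniform in $P$, and a cut-off broken orbit has a residual that vanishes as $P\to\infty$.

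It remains to bound the inverse of the linearization uniformly in $P$. The $H$ component of a right-hand side is removed by dividing it by $g'(A_\infty)$, so we may work in $H^1$. Suppose that normalized pairs $(z_n,\zeta_n)$ with $P_n\to\infty$ had images tending to zero. Their local limits lie in the kernel on the line, and so vanish. Then $\zeta_n\to0$ and $(g'(A)-g'(A_\infty))z_n\to0$ in $L^2$. The operator with the constant coefficient $g'(A_\infty)$ has a uniformly bounded inverse, so $z_n\to0$, a contradiction.

\section{Splitting the fronts into heads and tails}

We treat both fronts of Eq.~\eqref{ode} in the form $x'''+cx'=f(x)$, with $x$ running from $0$ to $1$. For the \emph{rising} front, $x=A$, $f=g$ and $\theta=a$. For the \emph{falling} front, $x=1-A$, $f(x)=-g(1-x)$ and $\theta=1-a$. In both cases $f>0$ on $(0,\theta)$ and $f<0$ on $(\theta,1)$. We write $\lambda(q)$ for the real root of $\lambda^3+c\lambda=q$. All bounds refer to the range \eqref{box}.

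\paragraph*{The head.} We follow the unstable manifold of $x=0$ as long as $x'>0$ and $x\le1$. The function $w(x)=x'^2/2$ satisfies
\begin{equation}
w_{xx}=f(x)/\sqrt{2w}-c .
\label{w}
\end{equation}
Put $\beta=\lambda(f'(0))$, $\mu=1+c/\beta^2$, $Q=f(x)/(f'(0)x)$ and $2w=\beta^2x^2S(x)$. Integration gives
\begin{equation}
S=1-\mu K\big[1-Q/\sqrt S\big],\qquad
w_x(1)=\beta^2\Big(1-\mu\int_0^1(1-Q/\sqrt S)\,dx\Big).
\label{S}
\end{equation}
Here $K\phi(x)=2\int_0^1(1-t)\phi(xt)\,dt$ is a positive operator with $Kx^n=2x^n/((n+1)(n+2))$.

We first show that
\begin{equation}
\sqrt Q\le S\le1,\quad S>0\qquad\text{on }[0,\theta].
\label{QS}
\end{equation}
By Eq.~\eqref{S}, $S$ initially decreases from $1$. As long as $S\le1$, we have $S\ge1-\mu K[1-Q]$. For the rising front, $Q=(1-x^2/\alpha)(1-x^2)$, $\beta\ge0.525$ and $\mu\le2.21$, so
\begin{equation}
S\ge1-0.37(1+1/\alpha)x^2\ge\max\{\sqrt Q,\,(1-x^2)^2\}.
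\label{Sup}
\end{equation}
For the falling front, $\mu\le1.35$ and
\[
Q=(1-\nu x)(1-x)Q_0,\qquad Q_0=\Big(1-\frac x2\Big)\Big(1-\frac x{1+a}\Big),\qquad \nu=\frac1\theta\in[2.3024,2.5].
\]
On $[0,\theta]$ we have $Q\ge(1-\nu x)(1-2.14x)$ and $Q_0\le1-x$. Hence
\[
S\ge1-(0.45\nu+0.963)x+0.4815\,\nu x^2\ge(1-\nu x/2)(1-x)\ge\sqrt Q .
\]
In both cases $Q/\sqrt S\le S^{3/2}$, so $S$ cannot return to $1$. This proves Eq.~\eqref{QS}.

Let $p$ be the speed with which the head arrives at $x=1$, and put $p=0$ if it stops earlier. Since $w$ is concave beyond $\theta$, the speed $p$ depends continuously on the parameters, and $w_x(1)$ stays below a negative constant as $p\to0$.

Next we consider the dependence on $c$. The function $\phi=-(\mu+2)\partial_c(\beta^2S)$ satisfies $\phi(0)=2$ and
\[
\phi=K[\mu+2-M\phi],\qquad -(\mu+2)\partial_cw_{xx}=\mu+2-M\phi,\qquad M=\frac{\mu Q}{2S^{3/2}} .
\]
If $2\le\phi\le3-S$ on $[0,\theta]$, then Eq.~\eqref{QS} gives $\mu Q/\sqrt S\le M\phi\le\mu$. By Eq.~\eqref{S}, $K[\mu+2-M\phi]$ then again lies between $2$ and $3-S$. This map contracts the distance $\sup|\phi_1-\phi_2|/x$ by the factor $\mu/6<1$, so the solution obeys these bounds. Beyond $\theta$ we have $M\le0$, and $\phi$ remains positive. Therefore
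\begin{equation}
\partial_cw_{xx}\le-\frac2{\mu+2}\quad(x\le\theta),\qquad\partial_cw_{xx}\le-1\quad(x\ge\theta).
\label{mono}
\end{equation}
In particular, $p$ and $w_x(1)$ decrease with $c$.

\paragraph*{The tail.} For $y=x-1$ we seek a decaying solution on $s\ge0$ with $y(0)=0$ and $y'(0)=p$. We claim that there is exactly one in the range
\begin{equation}
\begin{aligned}
|y|&<0.3&&\text{for the falling front and }p\le0.3,\\
-0.05<y&<0.1&&\text{for the rising front and }p\le0.186 .
\end{aligned}
\label{range}
\end{equation}
In these ranges $f'\ge0.004$ and $0.75\le f'\le2.85$, respectively.

We use two formulas. The first is the classical identity for third-order equations \cite{Gregus},
\begin{equation}
\int_0^\infty z\,(z'''+cz')\,ds=\tfrac12z'(0)^2\qquad\text{for decaying }z\text{ with }z(0)=0 .
\label{energy}
\end{equation}
For the second, choose $q>0$ and put $\lambda=\lambda(q)$, $\Omega^2=\lambda^2+c$, $\omega^2=c+3\lambda^2/4$ and $G(s)=e^{-\lambda s/2}\sin(\omega s)/\omega$. Factorizing the operator, we find that the decaying solution of $y'''+cy'=qy+n$ is
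\begin{equation}
y=pG+\int_0^sG(s-t)\xi(t)\,dt,\qquad
\xi:=y''+\lambda y'+\Omega^2y=-\int_s^\infty e^{\lambda(s-t)}n(t)\,dt .
\label{green}
\end{equation}

We write $f(1+y)=qy+n(y)$ and continue $n$ by constants outside the range \eqref{range}. The difference quotients of the modified $f$ lie in an interval $[q_1,q_2]$ with $q_1>0$. By Eq.~\eqref{energy}, the inverse of $\partial_s^3+c\partial_s-q_2$ with $z(0)=z'(0)=0$ has $L^2$ norm at most $1/q_2$. The modified problem is thus a contraction with constant $1-q_1/q_2$, and has a unique solution. We have to show that it stays in the range.

The maximum $\bar G$ of $G$ satisfies
\[
\ln(q^{1/3}\bar G)=\tfrac13\ln2t-\tfrac16\ln(1+t^2)-t\operatorname{arccot}t,\qquad t=\frac\lambda{2\omega}<\frac1{\sqrt3}.
\]
This function is concave, with second derivative $(3t^2-1)/(3t^2(1+t^2)^2)$. At $t=0.3$ its value is below $-0.568$ and its slope lies in $(0,0.016)$. Hence $\bar G\le0.57q^{-1/3}$. Successive lobes of $G$ shrink by the factor $r=e^{-\pi\lambda/2\omega}$. If $-n_-\le n\le n_+$, Eq.~\eqref{green} therefore gives
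\begin{equation}
-rp\bar G-\frac{n_++rn_-}{q(1-r)}\le y\le p\bar G+\frac{n_-+rn_+}{q(1-r)} .
\label{ybound}
\end{equation}

For the rising front we take $q=2.37-2\alpha\ge1.65$, so that
\[
n=-0.37y+(7-3\alpha)y^2+(9-\alpha)y^3+5y^4+y^5\in[-0.0058,\,0.0326].
\]
Here $\lambda\ge1.087$, $r\le0.214$ and $\bar G\le0.4824$, and Eq.~\eqref{ybound} yields $-0.046<y<0.0997$. Evaluating $\xi(0)$, we also find
\begin{equation}
-y''(0)\ge1.087p-0.0054 .
\label{uptail}
\end{equation}

For the falling front we take $q=\alpha-0.083$. Then $n=y(0.083-(1+\alpha)y^2+y^4)$ obeys $|n|\le y_1q$ with $y_1=0.0351$. Further, $0.445\le\lambda\le0.55$, $\Omega^2\le0.57$, $r\le0.37$ and $\bar G\le0.9212$. The lower bound in Eq.~\eqref{ybound} exceeds $-0.18$, and in the same way $y<0.18$ for $s\ge\pi/\omega$. For $s\le\pi/\omega$, where $G\ge0$, we have $y\le\bar y$ with
\[
\bar y''+\lambda\bar y'+\Omega^2(\bar y-y_1)=0,\qquad\bar y(0)=0,\quad\bar y'(0)=0.3 .
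\]
Until $\bar y$ reaches $y_1$, its speed exceeds $0.3-\lambda y_1>0.28$. It thus arrives there with speed at most $0.3-\lambda y_1+\Omega^2y_1^2/0.56<0.2857$. Hence $\bar y\le y_1+0.2857\,\bar G<0.299$. This proves the claim \eqref{range}.

By Eq.~\eqref{energy} and $f'>0$, the variational equation has no nontrivial decaying solution with $z(0)=z'(0)=0$. So the stable manifold is locally an analytic graph over $(y,y')$, and head and tail together form a broken orbit. Up to a fixed sign, its jump is
\[
\zeta=w_x(1)-y''(0)=p\,(k_{\rm t}-k_{\rm h}),\qquad k_{\rm h}=-w_x(1)/p,\quad k_{\rm t}=-y''(0)/p .
\]
To estimate $k_{\rm t}$, suppose that $q_1\le(y'''+cy')/y\le q_2$, and use Eq.~\eqref{green} with $q=\sqrt{q_1q_2}$. Then $n^2\le(\sqrt{q_2}-\sqrt{q_1})^2\,y\,(y'''+cy')$. Equation \eqref{energy} and the Cauchy-Schwarz inequality give
\begin{equation}
|k_{\rm t}-\lambda|\le\frac{\sqrt{q_2}-\sqrt{q_1}}{2\sqrt\lambda},\qquad\lambda=\lambda(\sqrt{q_1q_2}).
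\label{window}
\end{equation}
In particular, $\zeta<0$ whenever $p$ is small.

\paragraph*{Transversality.} Let $\psi$ be the decaying solution of the adjoint equation $\psi'''+c\psi'=-f'\psi$ along the tail. We show that it can be chosen positive and decreasing.

For the rising front, fix $s_0\ge0$ and take the decaying solution $z$ of the variational equation with $z(s_0)=0$ and $z'(s_0)=1$. The constant $\psi z''-\psi'z'+(\psi''+c\psi)z$ vanishes, so $\psi'(s_0)=z''(s_0)\psi(s_0)$. Estimate \eqref{window}, applied to $z$ with $[q_1,q_2]=[0.75,2.85]$, shows that $z''(s_0)$ is bounded and negative, as required.

For the falling front, put $W=\alpha-g'(y)$. In the range \eqref{range} we have $0\le W\le16.8\,yg(y)$, so Eq.~\eqref{energy} gives $\int_0^\infty W\le0.756$. Take $q=\alpha$ and $\Lambda(s)=\int_0^se^{\lambda(s-t)}G(t)\,dt\ge0$. Then
\[
\psi(s)=e^{-\lambda s}-\int_s^\infty\Lambda(t-s)W(t)\psi(t)\,dt .
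\]
The function $e^{-\lambda s}\Lambda'(s)=\int_0^se^{-\lambda t}G'(t)\,dt$ is largest at the first maximum of $G$. Since $G(t)\le t$, $\lambda\ge0.525$ and $\bar G\le0.834$, it is at most $(1-e^{-\lambda\bar G})/\lambda<0.68$. On any half-line where $\psi>0$ we thus have $\psi\le e^{-\lambda s}$ and
\[
e^{\lambda s}\psi'\le-0.525+0.68\cdot0.756<0 .
\]
Going backward from infinity, $\psi$ therefore stays positive and decreasing.

We normalize $\psi(0)=1$, differentiate the tail equation with respect to $c$, and integrate against $\psi$. With Eqs.~\eqref{mono} and \eqref{range}, this gives for both fronts
\begin{equation}
\partial_c\zeta=\partial_cw_x(1)-\psi'(0)\,\partial_cp+\int_0^\infty\psi'y\,ds\le-(1-\theta)+0.3<0 .
\label{trans}
\end{equation}

\section{Locating the T-point}

We first construct the falling front for every $\alpha$. Then we show that the jump of the rising front changes sign along the resulting curve.

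\paragraph*{The falling front.} Define $c_0(\alpha)=(\mu-1)\beta^2$ by
\[
\mu=\frac{2.751}{1.18+0.428\nu},\qquad\beta^3=\frac{2(1-\alpha)}\mu .
\]
Both $\mu$ and $\beta$ decrease with $\alpha$. One finds $1.0153\le\beta\le1.023$, $c_0(0.32)\in(0.2829,0.283)$ and $c_0(0.36)\in(0.2295,0.2296)$. We claim that for $c=c_0$ the function $b=Q_0/\sqrt S$ satisfies
\begin{equation}
1-0.39x<b<1-0.33x\qquad(0<x\le1).
\label{bdown}
\end{equation}
As long as this holds, Eq.~\eqref{S} gives $|S-S_0|\le0.03\mu K[x(1-x)|1-\nu x|]$, where
\[
S_0=1-\mu\big[(\nu+1.36)x/3-(1.36\nu+0.36)x^2/6+0.036\nu x^3\big].
\]
With our choice of $\mu$, $S_0(1)=0.083$, and $S_0(x)$ decreases with $\nu$ for $0<x<1$. In the error term we use $|1-\nu x|\le(1-\nu x)^2+1/4$, which is convex in $\nu\in[2.3,2.5]$. This bounds the error by $0.016x-0.037x^2+0.0378x^3-0.0134x^4$. Hence $S_-\le S\le S_+$ with
\begin{align*}
S_+&=1-1.5346x+0.7019x^2-0.0674x^3-0.0134x^4,\\
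S_-&=1-1.5892x+0.8032x^2-0.1479x^3+0.0134x^4 .
\end{align*}
Using $0.625\le1/(1+a)\le0.6387$ and multiplying out, we find
\begin{align*}
\frac{Q_0^2-(1-0.39x)^2S_+}x&\ge0.0372-0.11566x+0.121x^2-0.04395x^3-0.00021x^4+0.00203x^5,\\
\frac{(1-0.33x)^2S_--Q_0^2}x&\ge0.0008+x\,(0.0703-0.148x+0.1008x^2-0.025x^3+0.0014x^4).
\end{align*}
The first polynomial is convex on $[0,1]$, and its tangent at $x=0.86$ exceeds $10^{-4}$ there. In the second, the bracket decreases to $-0.0005$. So both are positive, and neither inequality in \eqref{bdown} can fail at a first point $x>0$. They hold for small $x$, since
\[
-b'(0)=\frac{1/2+1/(1+a)-\mu(\nu+1)/6}{1+\mu/6}\in(0.339,0.366).
\]
This proves Eq.~\eqref{bdown}.

At $x=1$ we use the sharper bounds $2\int_0^1x(1-x)^2|1-\nu x|\,dx\le0.07$ and $\int_0^1x(1-x)|1-\nu x|\,dx\le0.085$. They give
\[
0.0803\le S(1)\le0.0857,\qquad
\Big|1-\frac{w_x(1)}{\beta^2}-0.917\,\frac{1.68+0.41\nu}{1.18+0.428\nu}\Big|\le0.00325 .
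\]
Consequently,
\begin{equation}
p<0.3,\qquad-w_x(1)>0.102,\qquad k_{\rm h}<0.4134\qquad\text{at }c=c_0 .
\label{atc0}
\end{equation}
For the tail we apply Eq.~\eqref{window} with $q_1=0.91(\alpha-0.09)$ and $q_2=\alpha$, so that $\sqrt{q_2}-\sqrt{q_1}\le0.1082$. At $c=c_0$ we have $\lambda>0.492$, hence $k_{\rm t}>0.4148$ and $\zeta>0$.

Now let $c$ increase to $c_0+0.05<1/3$. If $p$ tends to zero on the way, $\zeta$ becomes negative. Otherwise we use Eq.~\eqref{mono}, which gives $\partial_cw_x(1)\le-0.82$ and $\partial_cp^2\le-0.72$. At the endpoint, Eq.~\eqref{atc0} then implies $-w_x(1)>0.143$ and $p^2<0.054$, so $k_{\rm h}>0.615$. There $\lambda<0.531$ and $k_{\rm t}<0.606$, and again $\zeta<0$. By Eq.~\eqref{trans}, the jump $\zeta_\downarrow$ of the falling front vanishes on a unique analytic curve
\[
c=c_\downarrow(\alpha)\in(c_0,\,c_0+0.05),\qquad0.32\le\alpha\le0.36 .
\]

\paragraph*{The rising front at $\alpha=0.32$.} We first take $\mu=1.94$, for which $\beta>0.548$ and $0.2827<c<0.2828$. Put $z=x^2$, $b=(1-z)/\sqrt S$ and $R=1+(z+z^2+z^3)/2$. We claim that along the head
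\begin{equation}
b>(1-z)R=1-\frac z2-\frac{z^4}2\quad(0<z<1),\qquad b<1-0.4z\quad(0<z\le\alpha).
\label{bup}
\end{equation}
This is true for small $z$, where the slope of $b$ lies in $(-0.43,-0.42)$. Let
\[
\tilde S=1-\mu K[1-(1-z/\alpha)(1-z)R],\qquad\varphi=(1-z/\alpha)_+(0.1z+0.5z^4)\le0.1z .
\]
As long as Eq.~\eqref{bup} holds, we have $S\ge\tilde S\ge1-1.18z$ for $z\le\alpha$, and for all $z$
\[
S\le\tilde S+\mu K\varphi\le1-1.139z+0.203z^2+0.025z^5 .
\]
It follows that
\begin{align*}
[(1-0.4z)^2S-(1-z)^2]/z&\ge0.02+0.104z-0.1888z^2>0\qquad(z\le\alpha),\\
(1-R^2S)/z&\ge0.139-0.314z-0.28z^2+0.704z^3+0.142z^5\\
&\ge0.0044-0.022\,|z-\tfrac12|+0.42\,(z-\tfrac12)^2>0 .
\end{align*}
So Eq.~\eqref{bup} cannot fail. If $p>0$, we insert $Q/\sqrt S\le(1-z/\alpha)(1-z)R+\varphi$ into Eq.~\eqref{S} and integrate. This yields $S(1)<0.06056$ and $-w_x(1)>0.565\beta^2$, hence $k_{\rm h}>1.258$. By Eq.~\eqref{mono}, at the larger value $c=c_\downarrow(0.32)$ we have either $p=0$, or $p<0.136$ and $k_{\rm h}>1.258$.

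For the tail, Eq.~\eqref{window} applies with $q_1=-g(0.95)/0.05$ and $q_2=g(1.1)/0.1$. Here $\sqrt{q_2}-\sqrt{q_1}<0.3951$ and $\lambda<1.06$, so $k_{\rm t}<1.252$. Thus either $p=0$ or the jump $\zeta_\uparrow$ of the rising front is negative.

\paragraph*{The rising front at larger $\alpha$.} By Eq.~\eqref{Sup}, the head passes $x=a$ with speed at least $\beta a(1-\alpha)>0.2$. Take $\alpha=0.36$ and $c=0.28$, so that $\beta\le0.582$. Until the speed drops to $0.186$, Eqs.~\eqref{w} and \eqref{QS} give $w\ge\underline w$, where $\underline w(0)=\underline w_x(0)=0$ and
\[
\underline w_{xx}+c=\frac{g(x)}{0.582\,x}\quad(x<a),\qquad\underline w_{xx}+c=\frac{g(x)}{0.186}\quad(x>a).
\]
The function $\underline w$ is concave on $[a,1]$, with $\underline w(a)>0.038$ and $\underline w(1)>0.019>0.186^2/2$. Hence $p>0.186$, and this remains true at $c_\downarrow(0.36)<0.28$.

There is therefore a smallest $\alpha_+$ on the curve $c=c_\downarrow(\alpha)$ with $p=0.186$. At this point, concavity of $w$ gives $x'\ge0.186$ on $[a,1]$. We multiply Eq.~\eqref{w} by $1-2x$, integrate, and use Eq.~\eqref{Sup}:
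\[
p^2-w_x(1)=\int_0^1\frac{(1-2x)g}{x'}\,dx\le\frac{\alpha/4-1/96}\beta+\int_a^1\frac{(2x-1)|g|}{0.186}\,dx\le0.1427+0.0866 .
\]
Thus $-w_x(1)<0.195$, whereas $-y''(0)>0.196$ by Eq.~\eqref{uptail}. So $\zeta_\uparrow>0$ at $\alpha_+$.

If $p$ has zeros in $[0.32,\alpha_+]$, choose $\alpha_-$ slightly to the right of the last one. Otherwise put $\alpha_-=0.32$. On $[\alpha_-,\alpha_+]$ the function $\Gamma(\alpha)=\zeta_\uparrow(\alpha,c_\downarrow(\alpha))$ is analytic and changes sign. It has a zero $\alpha_*$ of odd order $j$, and at $(\alpha_*,c_*)$ with $c_*=c_\downarrow(\alpha_*)$ both fronts of Eq.~\eqref{ode} exist.

On a thin rectangle in the coordinates $\alpha-\alpha_*$ and $c-c_\downarrow(\alpha)$, the function $\zeta_\uparrow$ has opposite signs on one pair of sides and $\zeta_\downarrow$ on the other. By the persistence property, the same is true for $\tilde\zeta_\uparrow$ and $\tilde\zeta_\downarrow$. The Poincar\'e-Miranda theorem gives a common zero $(\alpha^\star,c^\star)$, which is a T-point of the APE. The rectangle can be taken arbitrarily small, so we may assume $(\alpha^\star,c^\star)\to(\alpha_*,c_*)$. Equations \eqref{cw} and \eqref{scal} now give Eq.~\eqref{maxwell} with $m_*=m(\alpha_*)$. This proves Result 1(i).

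\section{Emergence of the collapsed snaking}

We now follow the orbits that pass close to a saddle-focus, using Shilnikov's local estimate \cite{SSTC}. Put $c=c_\downarrow(\alpha)+\Delta$, with $\alpha$ near $\alpha_*$. By Eq.~\eqref{trans}, the orbit leaving $A=1$ misses the stable manifold of $A=0$ by a signed distance proportional to $\Delta$. We fix the sign of $\Delta$ so that it continues toward $A=-1$, along the mirror image of the rising front.

The eigenvalues at $A=0$ are $\lambda$ and $-\lambda/2\pm i\omega$. In coordinates $(\xi,z)\in\mathbb R\times\mathbb C$ that flatten the local invariant manifolds,
\[
\xi'/\xi=\lambda+O(|\xi|+|z|),\qquad z'/z=-\lambda/2+i\omega+O(|\xi|+|z|).
\]
During a passage through a box of small size $r_0$, the error terms have integrals of order $r_0$. For parameters close enough to $(\alpha_*,c_*)$, the orbit therefore leaves the box at
\[
z=z_0\,|\Delta|^{1/2-i\omega/\lambda}\,e^{O(r_0)},\qquad z_0\ne0 .
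\]
When it reaches $A=-1$, we attach a tail and obtain a broken orbit from $1$ to $-1$. The flow between the two sections is a diffeomorphism, and the jump has a nonzero gradient on the last section. Up to its sign, the jump is thus
\begin{equation}
\zeta(\alpha,\Delta)=\Gamma(\alpha)+\operatorname{Re}(\ell z)+O(|\Delta|),
\label{snake}
\end{equation}
with a continuous coefficient $\ell(\alpha,c)\neq0$.

Choose a monotone sequence $\Delta_n\to0$ such that, at $\alpha=\alpha_*$, the number $\ell z$ is real with sign $(-1)^n$. All zeros of $\zeta(\cdot,\Delta_n)$ satisfy $|\alpha-\alpha_*|=O(|\Delta_n|^{1/2j})$. Over this range the phase of $\ell z$ changes only by $O(r_0)+o(1)$, so the sum of the last two terms in Eq.~\eqref{snake} keeps the sign $(-1)^n$. Since $j$ is odd, for large $n$ all these zeros lie strictly on one side of $\alpha_*$. The side alternates with $n$, and the distance tends to zero. This is the collapsed snaking.

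Consider now a rectangle with $\alpha$ in a small interval around $\alpha_*$ and $\Delta$ between $\Delta_n$ and $\Delta_{n+N}$, for a fixed large $n$. The jump has opposite signs on the two sides where $\alpha$ is constant. By the persistence property, so has $\tilde\zeta$. Its zero set separates these sides, and therefore contains a connected set joining the other two. On the $N+1$ levels $\Delta_n,\dots,\Delta_{n+N}$, the zeros of $\tilde\zeta$ lie on alternating sides of $\alpha^\star$. The connected set thus crosses $\alpha=\alpha^\star$, that is $Y_0=Y_0^\star$, between any two consecutive levels.

For the alternating pulses we exchange the roles of the fronts. By Eq.~\eqref{trans}, $\zeta_\uparrow$ vanishes on an analytic curve $c_\uparrow(\alpha)$ through the T-point, and $\zeta_\downarrow(\alpha,c_\uparrow(\alpha))$ has a zero of the same order $j$. The argument above then applies to the passage near $A=1$. This proves Result 1(ii).

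Finally, we fix $\alpha=\alpha^\star$ and a large delay, and use the antiperiodic problem with $P=\chi(\tau+\rho)$. Its jump depends continuously on $\Delta$ and has alternating signs at $\Delta_n,\dots,\Delta_{n+N}$. We obtain $N$ solutions satisfying Eq.~\eqref{anti} for each of the two families. Within a family they have different values of $\rho$, and hence different periods. This proves Result 1(iii).

\section{The degenerate T-point}

We now let $\eta\in(0,1)$ be arbitrary, and first write the period-two orbits of Ref.~\onlinecite{Koch} in a rational form. For an equilibrium of Eq.~\eqref{ape} with $v\ne0$, put $I=|u|^2$, $J=|v|^2$, $d=J+2I-\delta$ and $\vartheta=I-d$. The second equation gives $u^2\bar v^2=-J(d+i\kappa)$, so that $I^2=d^2+\kappa^2$ and
\[
I=\frac{\vartheta^2+\kappa^2}{2\vartheta},\qquad J=\delta-\frac{3\vartheta^2+\kappa^2}{2\vartheta}.
\]
Multiplying the first equation by $\bar u$ and taking the modulus, we obtain
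\[
\frac{4Y_0^2}\kappa=\Phi:=2\vartheta(2\vartheta-\delta)^2+\frac{(1-3\kappa^2)^2}{2\kappa^2}\,\vartheta+\frac{(1-\kappa^2)^2}{2\vartheta}+2\delta(1-\kappa^2).
\]
On the flip curve $J=0$, the quantity $2\vartheta^2\Phi_\vartheta$ equals the left-hand side of Eq.~\eqref{q0} with $q=\vartheta^2/\kappa^2$. This is negative at $q=1/3$, so $q_0$ is a simple root and $q_0>1/3$. At $P_0$ we thus have $J_\vartheta<0$ and
\[
\Phi_{\vartheta\vartheta}=8(3\vartheta^2-\kappa^2)/\vartheta+(1-\kappa^2)^2/\vartheta^3>0 .
\]
Near $P_0$, the period-two orbits are therefore given by
\begin{equation}
Y_0=Y_H+\phi_1(\delta)J+\phi_2(\delta)J^2+O(J^3),\qquad\phi_1(\delta_0)=0>\phi_1'(\delta_0),\quad\phi_2>0 .
\label{branch}
\end{equation}
For $\eta=0.9$ the formulas give $(Y_0,\delta_0)\approx(0.5000,0.1056)$, to be compared with the numerical value $(0.500,0.105)$ of Ref.~\onlinecite{Stoehr}.

At the CW state, both right-hand sides of Eq.~\eqref{ape} have the same Jacobian $\mathcal J$. Its eigenvalues are $\pm\gamma$, with $\gamma^2=I^2-(2I-\delta)^2$, and the characteristic function is $(L_+^2-\gamma^2)(L_-^2-\gamma^2)$. At $P_0$ we have $\gamma=\kappa$, and $\gamma$ increases with $Y_0$ because $q_0>1/3$. By Eq.~\eqref{sym}, the only imaginary root is $\lambda=0$. With $\rho_0=2/(1-\kappa^2)$,
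\begin{equation}
L_-(\lambda)=\kappa+(1-\rho/\rho_0)\lambda-\tfrac14\kappa(1-\kappa^2)\rho^2\lambda^2+O(\lambda^3),
\label{double}
\end{equation}
so this root is double for $\rho=\rho_0$.

We use the center manifold theorem of Faye and Scheel \cite{FS}. It applies to $W+\mathcal K*W+\mathcal F(W)=0$, where $\mathcal K$ and $\mathcal K'$ are integrable with an exponential weight. The term $\mathcal F$ may be composed of smooth pointwise maps and convolutions with exponentially localized measures, and must vanish to second order at the critical parameters. The small bounded solutions then correspond to those of an ordinary differential equation on the space of polynomially bounded solutions of the linear problem. This equation has any given finite smoothness, also in the parameters, and inherits the symmetries.

To reach this form we measure time in units of $\rho$, subtract the CW state, and move all parameter dependence into $\mathcal F$. With $L=\operatorname{diag}(L_+,L_-)$, the linear part becomes $1-\mathcal K_1$, where $\mathcal K_1=(L+1)^{-1}(\mathcal J+1)$ has an exponentially localized kernel of bounded variation. The operator $1+\mathcal K_1$ is invertible, since $\operatorname{Re}L_\pm\ge\kappa$. Applying it gives the required form with $\mathcal K=-\mathcal K_1*\mathcal K_1$.

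The reduced equation is planar and odd. In a coordinate $A$ with $J$ proportional to $A^2$ at leading order, it reads
\[
\ddot A=\mathcal G(A)+(\nu_0+bA^2)\dot A+O(A^4|\dot A|+|A|\dot A^2+|\dot A|^3).
\]
By Eq.~\eqref{double}, $\partial_\rho\nu_0\ne0$ and $\partial_{Y_0}\mathcal G'(0)<0$. The nontrivial zeros of $\mathcal G$ are given by Eq.~\eqref{branch}. Hence $\mathcal G(A)/A$ is a positive smooth multiple of $Y_H-Y_0+\phi_1J+\phi_2J^2+O(J^3)$.

For $Y_F<Y_0<Y_H$, denote the positive zeros of $\mathcal G$ by $\sqrt\alpha A_+$ and $A_+$, where now $0<\alpha<1$. We scale $A$ by $A_+$ and time by $A_+^{-2}$, and use $\alpha$ and $\nu=\nu_0/A_+^2$ in place of $Y_0$ and $\rho$. This gives
\[
\ddot A=b_0\,g(A)+(\nu+bA^2)\dot A+O(\delta-\delta_0),\qquad b_0>0 .
\]
As usual for cubic-quintic equations \cite{vSH}, the limit equation has exact fronts $\dot A=kA(1-A^2)$. Substitution yields
\[
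3k^2+bk-b_0=0,\qquad\nu=k-b_0\alpha/k .
\]
The two roots satisfy $k_-<0<k_+$ and $k_+k_-=-b_0/3$. The front from $0$ to $1$ therefore exists on the line $\nu=k_++3\alpha k_-$, and the front from $1$ to $0$ on the line $\nu=k_-+3\alpha k_+$. These lines cross transversally at $\alpha=1/3$, whatever the value of $b$.

The Melnikov integral with respect to $\nu$ is the integral of $\dot A^2$ against a positive weight. So both lines persist as $C^1$-close curves, and their intersection is the T-point. Equation \eqref{branch} gives $(Y_H-Y_0^\star)/(Y_H-Y_F)\to4\alpha/(1+\alpha)^2=3/4$. Both equilibria are planar saddles, while all other characteristic roots stay away from the imaginary axis. Hence the leading eigenvalues are real.

Finally, keep $Y_0=Y_0^\star$ and vary $\rho$, and with it $\nu$, near the T-point. If $\nu$ increases, both separatrices overshoot. The one from $0$ passes $A=1$ and escapes. The one from $1$ passes $A=0$, runs outside the mirror image of the former, and escapes beyond $A=-1$. If $\nu$ decreases, both fall short. The one from $1$ does not reach $A=0$, and the one from $0$ returns inside it and misses $A=0$ as well. In neither case is there an SW or an alternating pulse. This completes the proof of Result 2.

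\section{Conclusion}

We have proved that the delay algebraic KGTI model possesses the T-points proposed in Ref.~\onlinecite{Stoehr}, and that in the good cavity limit they generate collapsed snaking. The mechanism is contained in the scalar equation \eqref{ode}. Its eigenvalues sum to zero, so the oscillating tails decay at half the rate of the monotone ones and govern the interaction of the fronts. As a consequence, the number of coexisting mixed-type solutions has no bound that is uniform in the parameters.

For every reflectivity we have also located $P_0$ and shown that the Maxwell line starts there at three quarters of the way from the flip to the fold. The numerical diagrams of Refs.~\onlinecite{Koch,Stoehr} suggest that the snaking sets in at $P_0$ as well. Our analysis shows that the T-point is born with real leading eigenvalues, and that the oscillation of the branches around the Maxwell line requires a finite distance from $P_0$.

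Result 1 is asymptotic. It gives no explicit smallness threshold, so it does not certify the particular values $\eta=0.9$ and $\delta=0.2$ used in the numerical studies. For fixed parameters it guarantees finitely many crossings of the Maxwell line. The stability of the periodic solutions, and the continuation of the T-point between our two regimes, remain open.

\section*{Data Availability}
No data were generated in this study.

\begin{thebibliography}{99}
\bibitem{MPN} J. Mallet-Paret and R. D. Nussbaum, Ann. Mat. Pura Appl. \textbf{145}, 33 (1986).
\bibitem{CHH} S.-N. Chow, J. K. Hale, and W. Huang, Proc. Roy. Soc. Edinburgh A \textbf{120}, 223 (1992).
\bibitem{HH} J. K. Hale and W. Huang, J. Differential Equations \textbf{114}, 1 (1994).
\bibitem{Koch} E. R. Koch, T. G. Seidel, S. V. Gurevich, and J. Javaloyes, Opt. Lett. \textbf{47} (2022), arXiv:2206.09656.
\bibitem{KW} J. Knobloch and T. Wagenknecht, Physica D \textbf{206}, 82 (2005).
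\bibitem{Stoehr} M. St\"ohr, E. R. Koch, J. Javaloyes, S. V. Gurevich, and M. Wolfrum, Chaos \textbf{33} (2023), arXiv:2308.12091.
\bibitem{YRSW} S. Yanchuk, S. Ruschel, J. Sieber, and M. Wolfrum, Phys. Rev. Lett. \textbf{123}, 053901 (2019).
\bibitem{Bykov} V. V. Bykov, Physica D \textbf{62}, 290 (1993).
\bibitem{GS} P. Glendinning and C. Sparrow, J. Stat. Phys. \textbf{43}, 479 (1986).
\bibitem{Hunk} M. Hunkem\"oller, T. G. Seidel, J. Javaloyes, and S. V. Gurevich, Chaos \textbf{36}, 073136 (2026).
\bibitem{Murdoch} S. G. Murdoch, F. Leo, X. Xue, S. Coen, and M. Erkintalo, arXiv:2606.20026.
\bibitem{IR} S. Ib\'a\~nez and J. A. Rodr\'iguez, J. Differential Equations \textbf{208}, 147 (2005).
\bibitem{BIR} P. G. Barrientos, S. Ib\'a\~nez, and J. A. Rodr\'iguez, arXiv:1507.06249.
\bibitem{SJG} T. G. Seidel, J. Javaloyes, and S. V. Gurevich, Opt. Lett. \textbf{47}, 2979 (2022).
\bibitem{FP} G. Friesecke and R. L. Pego, Nonlinearity \textbf{12}, 1601 (1999).
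\bibitem{Lin} X.-B. Lin, Proc. Roy. Soc. Edinburgh A \textbf{116}, 295 (1990).
\bibitem{Gregus} M. Gregu\v{s}, \emph{Third Order Linear Differential Equations} (Reidel, 1987).
\bibitem{SSTC} L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev, and L. O. Chua, \emph{Methods of Qualitative Theory in Nonlinear Dynamics, Part II} (World Scientific, 2001).
\bibitem{FS} G. Faye and A. Scheel, Trans. Amer. Math. Soc. \textbf{370}, 5843 (2018); corrigendum, arXiv:2007.14260.
\bibitem{vSH} W. van Saarloos and P. C. Hohenberg, Physica D \textbf{56}, 303 (1992).
\end{thebibliography}

\end{document}
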